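\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ud}{\underline{d}}
\newcommand{\BOn}{BO\langle n+1\rangle}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{Inertia groups of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complete intersection of complex dimension four, with hyperplane class $x$ and first Pontryagin class $-mx^2$. We show that $X$ is diffeomorphic to its connected sum with the exotic $8$-sphere exactly when $m\equiv 1$, $5$ or $7 \pmod 8$. This proves a conjecture of Crowley and Nagy, and gives the number of smooth structures on $X$. In every dimension $n\geq 3$, we show that the $p$-primary part of the inertia group of a complete intersection depends only on $n$ and the $p$-adic valuations of the degrees. For each odd prime $p$ we compute it in the first dimension where it can be nonzero.
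\end{abstract}
\maketitle

\section{Introduction}

For a closed oriented smooth manifold $M$ of dimension $r\geq 5$, a basic problem of differential topology is to find the homotopy spheres $\Sigma$ such that $M\#\Sigma$ is diffeomorphic to $M$. They form a subgroup $I(M)$ of the group $\Theta_r$ of homotopy $r$-spheres, called the \emph{inertia group}. Since $\Theta_6=0$ and $\Theta_8\cong\ZZ/2$ \cite{KM}, the problem first arises for projective manifolds in complex dimension four. Kawakubo \cite{Ka} showed that $I(\CP^4)=0$.

Write $X_n(\ud)\subset \CP^{n+k}$ for a smooth complete intersection of dimension $n$ and multidegree $\ud=(d_1,\ldots,d_k)$, and $x$ for its hyperplane class. For $n=4$ we have $p_1(X_4(\ud))=-m(\ud)x^2$, where
$$m(\ud)=\sum_{i=1}^k (d_i^2-1)-5 .$$
Fang and Klaus \cite{FK} classified these fourfolds up to connected sum with homotopy spheres. Crowley and Nagy \cite{CN} then proved the Sullivan conjecture for them: they are classified up to diffeomorphism by total degree, Pontryagin classes and Euler characteristic. Along the way they showed that the inertia group is $0$ if $m(\ud)$ is even, and $\Theta_8$ if $m(\ud)\equiv 1\pmod 4$. The remaining case $m(\ud)\equiv 3\pmod 4$ includes every fourfold of odd total degree. For this case they conjectured that the group is $0$ when $m(\ud)\equiv 3\pmod 8$ and $\Theta_8$ when $m(\ud)\equiv 7\pmod 8$ (\cite{CN}, conjecture 1.15, where $m(\ud)$ is written $p_1(4,\ud)$). Recent work on the Sullivan conjecture in higher dimensions can be found in \cite{Sh} and \cite{SC}. That conjecture compares two complete intersections, so it does not decide whether $X\#\Sigma$ is diffeomorphic to $X$.

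Our first result proves the conjecture of Crowley and Nagy.

\begin{theo}\label{thm:intro4}
For every multidegree $\ud$,
$$I(X_4(\ud))=\begin{cases}\Theta_8 & \text{if } m(\ud)\equiv 1,\,5 \text{ or } 7 \pmod 8,\\ 0&\text{otherwise.}\end{cases}$$
\end{theo}

For instance, the topological manifold underlying a cubic fourfold has two smooth structures up to diffeomorphism, while an intersection of four quadrics in $\CP^8$ has only one.

Much of the argument works in every dimension. We write $A_{(p)}$ for the localization of an abelian group $A$ at a prime $p$.

\begin{theo}\label{thm:introall}
Let $n\geq 3$ and let $p$ be a prime.
\begin{enumerate}
\item The subgroup $I(X_n(\ud))_{(p)}$ of $\Theta_{2n}$ depends only on $n$ and the multiset of nonzero $p$-adic valuations of $d_1,\ldots,d_k$.
\item Suppose that $p$ is odd and $n=p^2-p-1$, so that $(\Theta_{2n})_{(p)}\cong \ZZ/p$. Then $I(X_n(\ud))_{(p)}\neq 0$ if and only if the number of degrees divisible by $p$ is congruent to $1$ modulo $p$.
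\end{enumerate}
\end{theo}

We use the bordism groups introduced for complete intersections by Kreck and Traving \cite{Kr}, which were also used in \cite{FK} and \cite{CN}. We identify the inertia group with a group $K_n(\xi)$ attached to a stable bundle $\xi$ on $\CP^\infty$. This group makes sense whether or not $\xi$ comes from a complete intersection. We may therefore replace $\xi$ by simpler bundles and compute only a few model cases.

For example, the two fourfolds above are treated as follows.

\begin{enumerate}
\item The inertia group of $X_4(\ud)$ equals $K_4(m(\ud)\gamma)$, where $\gamma$ is the hyperplane bundle. The cubic has $m=3$, and the intersection of four quadrics has $m=7$.

\item The fiberwise cubing map $\gamma\to\gamma^{\otimes 3}$ has odd degree, and $\gamma^{\otimes 3}-9\gamma$ is a string bundle. Hence $K_4(m\gamma)$ depends only on $m$ modulo $8$, and we may take $m=-5$ and $m=-1$ instead.

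\item The bundle $-5\gamma$ is the normal bundle of $\CP^4$. Duality turns the question into one about the string cobordism of $\CP^4$, and shows that $K_4(-5\gamma)=0$.

\item The exotic $8$-sphere is framed bordant to $SU(3)$. This group bounds a disc bundle over $S^1\backslash SU(3)$ whose normal bundle is pulled back from $-\gamma$. Hence $K_4(-\gamma)=\Theta_8$.
\end{enumerate}

The groups $K_n(\xi)$ are constructed in Section \ref{sec:2}. Theorem \ref{thm:intro4} and Theorem \ref{thm:introall}(1) are proved in Section \ref{sec:3}. Section \ref{sec:4} treats odd primes and completes the computation for $n\leq 6$. For $n\geq 7$ we do not compute the whole of $K_n(\xi)$, which would require further information about the stable homotopy of stunted projective spaces.

\section{The construction of $K_n(\xi)$}\label{sec:2}

In this section we define a subgroup $K_n(\xi)\subset\Theta_{2n}$ and prove that it computes inertia groups. We begin with the bordism groups involved. Throughout, $n\geq 3$, manifolds are oriented, and diffeomorphisms preserve orientation.

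Let $\gamma$ be the hyperplane bundle on $\CP^\infty$, let $x=c_1(\gamma)$, and let $\gamma^r$ be the $r$-th tensor power. Let $\xi$ be an integer linear combination of the bundles $\gamma^r$, regarded as an oriented stable real bundle. We normalize its Thom spectrum $T\xi$ to have one cell in each of the dimensions $0,2,4,\ldots$. The bottom cell is a map $\Sph\to T\xi$ from the sphere spectrum.

Let $\BOn$ be the $n$-connected cover of $BO$, and let $R=MO\langle n+1\rangle$ be its Thom spectrum. A \emph{$\xi$-structure} on a manifold $M$ with stable normal bundle $\nu_M$ is a map $f:M\to\CP^\infty$ together with a lift of the oriented bundle $\nu_M-f^*\xi$ to $\BOn$. Equivalently, it is a lift of $\nu_M$ to $\CP^\infty\times\BOn$, mapped to $BO$ by Whitney sum with $\xi$. The bordism group of closed $2n$-manifolds with $\xi$-structure is $R_{2n}(T\xi)$. It does not change if $\CP^\infty$ is replaced by $\CP^N$ for any $N\geq n$.

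The map $\BOn\to BSO$ is a principal fibration. Its fiber $F$ is an infinite loop space with
\begin{equation}\label{eq:F}
\pi_jF=\pi_jSO\ \ \text{for } j\leq n-1,\qquad \pi_jF=0\ \ \text{for } j\geq n .
\end{equation}
Thus the normal bundle of a homotopy $2n$-sphere has a unique lift to $\BOn$ up to homotopy. Every stable framing of the sphere induces this lift. We obtain a homomorphism $\Theta_{2n}\to\pi_{2n}R$.

\begin{defn}
Let $K_n(\xi)$ be the kernel of the composition
$$\sigma_\xi:\Theta_{2n}\longrightarrow \pi_{2n}R\longrightarrow R_{2n}(T\xi),$$
in which the second map is induced by the bottom cell.
\end{defn}

\begin{eg}\label{eg:ci}
The inclusion $i:X_n(\ud)\to\CP^\infty$ is $n$-connected by the Lefschetz theorem. The stable normal bundle of $X_n(\ud)$ is the pullback of
$$\xi_n(\ud)=\sum_{j=1}^k(\gamma^{d_j}-\gamma)-(n+1)\gamma .$$
So $X=X_n(\ud)$ has a $\xi$-structure for $\xi=\xi_n(\ud)$. For $\Sigma\in\Theta_{2n}$, the connected sum structure on $X\#\Sigma$ satisfies
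\begin{equation}\label{eq:sum}
[X\#\Sigma]=[X]+\sigma_\xi(\Sigma)\in R_{2n}(T\xi).
\end{equation}
\end{eg}

We will use the following results of modified surgery.

\begin{theo}[\cite{Kr}, theorems C and D; \cite{Na}]\label{thm:surgery}
Let $B$ be $\BOn$ or $\CP^\infty\times\BOn$, mapped to $BO$ as above. Let $M_0$ and $M_1$ be closed $2n$-manifolds with the same Euler characteristic. Suppose that their normal bundles have bordant lifts $M_j\to B$ which are $n$-connected.
\begin{enumerate}
\item The manifolds $M_0$ and $M_1$ become diffeomorphic after connected sum with the same number of copies of $S^n\times S^n$.
\item If $n$ is odd, they are diffeomorphic.
\item If $n$ is even, and some isometry $H_n(M_0)\cong H_n(M_1)$ of intersection forms commutes with the maps to the free abelian group $H_n(B)$, they are diffeomorphic.
\end{enumerate}
\end{theo}

\begin{lemm}\label{lem:inj}
The homomorphism $\Theta_{2n}\to\pi_{2n}R$ is injective.
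\end{lemm}
\begin{proof}
Let $\Sigma$ be in the kernel. Theorem \ref{thm:surgery}(1), applied to $\Sigma$ and $S^{2n}$, puts $\Sigma$ in the inertia group of a connected sum of copies of $S^n\times S^n$. That group is trivial (\cite{Wa}, \cite{Ko}).
\end{proof}

To pass from a diffeomorphism back to a bordism, we need the $\xi$-structure to be unique.

\begin{lemm}\label{lem:unique}
Let $M$ be a closed oriented manifold and let $f:M\to\CP^\infty$ be $n$-connected. Any two $\xi$-structures on $M$ whose maps to $\CP^\infty$ are homotopic to $f$ are homotopic.
\end{lemm}
\begin{proof}
By homotopy lifting we may assume that both maps equal $f$. The group $[M,F]$ acts transitively on the homotopy classes of lifts of $\nu_M-f^*\xi$. Since $f$ is $n$-connected, \eqref{eq:F} shows that $f^*:[\CP^\infty,F]\to[M,F]$ is onto. It therefore suffices to prove that $[\CP^\infty,F]=0$.

The terms of the Atiyah--Hirzebruch spectral sequence contributing to this group are $H^j(\CP^\infty;\pi_jF)$. By Bott periodicity they vanish unless $j=8l$ with $0<8l\leq n-1$. In that case the term is $\ZZ/2$, generated by $x^{4l}$, and $\pi_{8l-1}F=\ZZ$. As in real $K$-theory, the differential
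$$d_2:H^{8l-2}(\CP^\infty;\pi_{8l-1}F)\longrightarrow H^{8l}(\CP^\infty;\pi_{8l}F)$$
is reduction modulo $2$ followed by $Sq^2$. It is onto because $Sq^2x^{4l-1}=x^{4l}$.
\end{proof}

\begin{prop}\label{prop:K}
For every $n\geq3$ and every multidegree $\ud$, we have $I(X_n(\ud))=K_n(\xi_n(\ud))$.
\end{prop}
\begin{proof}
Put $X=X_n(\ud)$ and $\xi=\xi_n(\ud)$. We identify the homology and cohomology of $X\#\Sigma$ with those of $X$ by the standard homeomorphism.

Suppose that $\sigma_\xi(\Sigma)=0$. Then $X$ and $X\#\Sigma$ are bordant by \eqref{eq:sum}. Their maps to $B=\CP^\infty\times\BOn$ are $n$-connected, and they have the same Euler characteristic, intersection form and map to $H_n(B)$. By Theorem \ref{thm:surgery} they are diffeomorphic.

Conversely, let $h:X\#\Sigma\to X$ be a diffeomorphism. Since $H^2(X;\ZZ)=\ZZ x$, we have $h^*x=\pm x$. If $n$ is odd the sign is positive, because $h$ preserves orientation and $\int_Xx^n>0$. Suppose that $n$ is even. The diffeomorphism type of $X$ depends only on $\ud$, so we may take $X$ to be defined by real equations. Complex conjugation is then an orientation-preserving diffeomorphism sending $x$ to $-x$. After composing with it if necessary, we again have $h^*x=x$.

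By Lemma \ref{lem:unique}, the pullback under $h$ of the $\xi$-structure of $X$ is homotopic to the connected sum structure. Hence $[X\#\Sigma]=[X]$, and \eqref{eq:sum} gives $\sigma_\xi(\Sigma)=0$.
\end{proof}

\begin{rem}
The inclusion $K_n(\xi_n(\ud))\subset I(X_n(\ud))$ is the standard way of proving that a sphere lies in the inertia group. For $\ud\neq(1),(2),(2,2)$ it also follows from (\cite{CN}, proposition 1.9). In the proof of Theorem \ref{thm:intro4}, part (3) of Theorem \ref{thm:surgery} is therefore needed only for $\ud=(2,2)$.
\end{rem}

\section{Main results}\label{sec:3}

In this section we give two ways of changing $\xi$ while keeping control of $K_n(\xi)$, and then compute the model cases for $n=4$.

\begin{lemm}\label{lem:change}\leavevmode
\begin{enumerate}
\item If $\xi-\xi'$ lifts to $\BOn$, then $K_n(\xi)=K_n(\xi')$.
\item If $a,b\geq1$ and the prime $p$ does not divide $a$, then
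$$K_n(\xi+\gamma^{b})_{(p)}=K_n(\xi+\gamma^{ab})_{(p)}.$$
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Fix a lift of $\xi-\xi'$. Adding its pullback turns a $\xi$-structure into a $\xi'$-structure, and subtracting it gives the inverse operation. The resulting isomorphism $R_{2n}(T\xi)\cong R_{2n}(T\xi')$ carries $\sigma_\xi$ to $\sigma_{\xi'}$.

(2) The map $v\mapsto v^{\otimes a}$ from $\gamma^b$ to $\gamma^{ab}$ is proper and has degree $a$ on each fiber. It induces a map $T(\xi+\gamma^b)\to T(\xi+\gamma^{ab})$. Under the Thom isomorphisms, this map acts on homology as multiplication by $a$. Both spectra are connective, so it is a $p$-local equivalence. It has degree $a$ on the bottom cell. Therefore it induces a $p$-local isomorphism on $R_{2n}$ which carries $\sigma_{\xi+\gamma^b}$ to $a\,\sigma_{\xi+\gamma^{ab}}$.
\end{proof}

The power map in (2) goes back to Adams \cite{Ad}. It is also the source of the degree-$d$ normal invariants used in \cite{CN}, and $p$-adic valuations of degrees are used to compare normal invariants in \cite{SC}.

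\begin{theo}\label{thm:val}
The group $I(X_n(\ud))_{(p)}$ depends only on $n$ and the multiset of nonzero $p$-adic valuations of the degrees. In particular, it equals $I(\CP^n)_{(p)}$ if $p$ does not divide $d_1\cdots d_k$.
\end{theo}
\begin{proof}
By Lemma \ref{lem:change}(2), the group $K_n(\xi_n(\ud))_{(p)}$ does not change when each $d_j$ is replaced by the largest power of $p$ dividing it. Degrees equal to $1$ contribute nothing to $\xi_n(\ud)$. Now apply Proposition \ref{prop:K}.
\end{proof}

For $n=4$ we have $\BOn=B\mathit{String}$ and $R=M\mathit{String}$. We need two classical facts.

\begin{enumerate}
\item[(a)] The unit map gives $\pi_3\Sph\cong\pi_3R\cong\ZZ/24$, and $\pi_5R=\pi_7R=0$ \cite{Gi}.
\item[(b)] The group $SU(3)$ with its left-invariant framing represents $\bar\nu\in\pi_8\Sph$, which is not in the image of $J$ (\cite{St}, \cite{Wo}). Since $\Theta_8\cong\pi_8\Sph/\operatorname{im}J\cong\ZZ/2$ \cite{KM}, the exotic $8$-sphere with a suitable framing is framed bordant to $SU(3)$.
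\end{enumerate}

\begin{theo}\label{thm:four}
The inertia group of $X_4(\ud)$ is $\Theta_8$ if $m(\ud)\equiv1$, $5$ or $7\pmod 8$, and is trivial otherwise.
\end{theo}
\begin{proof}
If $m(\ud)$ is even, then $X_4(\ud)$ is spin and its inertia group is trivial by (\cite{CN}, theorem 1.7). We treat the odd values.

For every integer $r$, the bundle $\gamma^r-r^2\gamma$ has $w_2=(r-r^2)x=0$ and $p_1=0$. As $H^4(\CP^\infty;\ZZ)$ is torsion free, its spin class $p_1/2$ also vanishes. So it lifts to $B\mathit{String}$, and Lemma \ref{lem:change}(1) gives
\begin{equation}\label{eq:string}
K_4\Big(\sum_r c_r\gamma^r\Big)=K_4(m\gamma),\qquad m=\sum_r c_rr^2 .
\end{equation}
Put $K(m)=K_4(m\gamma)$. By Proposition \ref{prop:K} and \eqref{eq:string}, we have $I(X_4(\ud))=K(m(\ud))$.

Since $\Theta_8$ is a $2$-group, Lemma \ref{lem:change}(2) with $a=3$, $b=1$ and $p=2$, followed by \eqref{eq:string}, gives
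$$K(m)=K_4\big((m-1)\gamma+\gamma^3\big)=K(m+8).$$
The integers $-7$, $-5$, $-19$, $-1$ are congruent to $1$, $3$, $5$, $7$ modulo $8$. It remains to prove the following two claims.

\begin{claim} $K(-5)=0$. \end{claim}

\noindent\emph{Proof of claim.}
We work over $\CP^4$, whose stable normal bundle is $-5\gamma$. By Atiyah duality \cite{At}, $R_8(T(-5\gamma))\cong R^0(\CP^4)$. Under this isomorphism, the map induced by the bottom cell becomes the map
$$c^*:\pi_8R=\widetilde R^0(S^8)\longrightarrow\widetilde R^0(\CP^4)\subset R^0(\CP^4)$$
induced by collapsing $\CP^3$. By Lemma \ref{lem:inj} it suffices to show that $c^*$ is injective. In view of the exact sequence
$$\widetilde R^{-1}(\CP^4)\xrightarrow{\ \rho\ }\widetilde R^{-1}(\CP^3)\longrightarrow\widetilde R^0(S^8)\xrightarrow{\ c^*\ }\widetilde R^0(\CP^4),$$
we must show that $\rho$ is onto.

The suspension $\Sigma\CP^3$ has cells of dimensions $3$, $5$ and $7$. By (a), the restriction
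$$\tau:\widetilde R^{-1}(\CP^3)\longrightarrow\widetilde R^{-1}(\CP^1)=\pi_3R$$
is injective. So it is enough to show that $\tau\rho$ is onto.

The standard map $\Sigma\CP^4\to SU(5)$, defined by complex reflections, restricts on $\Sigma\CP^1=S^3$ to a generator of $\pi_3SU(5)$. Compose it with $SU(5)\to SO$, which is an isomorphism on $\pi_3$. Then compose with the map $SO\to\Omega^\infty\Sph$ which induces the $J$-homomorphism. Since $J:\pi_3SO\to\pi_3\Sph$ is onto, we obtain a stable map $\Sigma\CP^4\to\Sph$ whose restriction to $S^3$ generates $\pi_3\Sph$. By (a), its image in $\widetilde R^{-1}(\CP^4)$ is sent by $\tau\rho$ to a generator of $\pi_3R$. This proves the claim.

\begin{claim} $K(-1)=K(-7)=K(-19)=\Theta_8$. \end{claim}

\noindent\emph{Proof of claim.}
Let $G=SU(3)$, with Lie algebra $\mathfrak g$. For an integer triple $a=(a_1,a_2,a_3)$ with sum zero, put $a(z)=\operatorname{diag}(z^{a_1},z^{a_2},z^{a_3})$ for $z\in S^1$. Given two such triples $a$ and $b$, let $S^1$ act on $G$ by
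$$z\cdot g=a(z)\,g\,b(z)^{-1}.$$
Suppose that this action is free. Let $S^1$ act on the unit disc $D^2\subset\CC$ by rotation, and set $W=(G\times D^2)/S^1$. This is a compact $9$-manifold, and $g\mapsto[g,1]$ identifies $G$ with $\partial W$. Let $f:W\to\CP^\infty$ classify the principal circle bundle $G\times D^2\to W$.

In the left-invariant trivialization $TG=G\times\mathfrak g$, the element $z$ acts on $\mathfrak g$ by $\operatorname{Ad}b(z)$. This representation is the sum of a trivial $\RR^2$ and the complex characters of weights $b_i-b_j$ for $i<j$. Thus the trivialization of $T(G\times D^2)$ with fiber $\mathfrak g\oplus\CC$ descends to an isomorphism
\begin{equation}\label{eq:TW}
TW\oplus\RR\;\cong\;\RR^2\oplus f^*\Big(\gamma\oplus\bigoplus_{i<j}\gamma^{b_i-b_j}\Big),
\end{equation}
where the summand $\RR$ on the left is the direction of the orbits. Hence $\nu_W\cong f^*\zeta$ for
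$$\zeta=-\gamma-\sum_{i<j}\gamma^{b_i-b_j},$$
and $W$ acquires a $\zeta$-structure.

We now identify the induced structure on the boundary. The section $g\mapsto(g,1)$ trivializes the circle bundle over $\partial W$, so we may take $f$ to be constant there. Then \eqref{eq:TW} restricts to the stable framing
$$TG\oplus\RR\oplus\RR\longrightarrow G\times(\mathfrak g\oplus\CC),\qquad (v,s,t)\longmapsto\big(\lambda(v+tV),\,s+it\big).$$
Here $\lambda$ is the left-invariant trivialization, $s$ is the outward normal coordinate, and $V$ is the vector field generating the action on $G$. Scaling $V$ to zero is a homotopy from this framing to the left-invariant one.

So $G$, with the constant map to $\CP^\infty$ and its left-invariant framing, represents zero in $R_8(T\zeta)$. By (b), $K_4(\zeta)=\Theta_8$. By \eqref{eq:string}, this says that
$$K(m)=\Theta_8\qquad\text{for }\ m=-1-\sum_{i<j}(b_i-b_j)^2 .$$
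Finally, we make the following three choices:
$$\begin{array}{c|c|c}
a&b&m\\ \hline
(1,-1,0)&(0,0,0)&-1\\
(0,0,0)&(1,-1,0)&-7\\
(0,0,0)&(1,1,-2)&-19
\end{array}$$
Each action is left or right translation by an embedded circle subgroup, and is therefore free. This proves the claim and the theorem.
\end{proof}

\begin{coro}\label{cor:count}
Up to diffeomorphism, the topological manifold underlying $X_4(\ud)$ has one smooth structure if $m(\ud)\equiv1$, $5$ or $7\pmod 8$, and two otherwise.
\end{coro}
\begin{proof}
Concordance classes of smoothings of $X=X_4(\ud)$ correspond to $[X,\mathit{Top}/O]$ \cite{KS}. For $j\leq 8$, the group $\pi_j(\mathit{Top}/O)$ vanishes unless $j=3$, $7$ or $8$. The homology of $X$ is free and concentrated in even degrees. Hence every class in $[X,\mathit{Top}/O]$ is pulled back from the top cell, and every smoothing is concordant to $X\#\Sigma$ for some $\Sigma\in\Theta_8$. Now apply Theorem \ref{thm:four}.
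\end{proof}

We close this section by comparing Theorem \ref{thm:four} and its proof with earlier work.

\begin{itemize}
\item The case $m(\ud)\equiv1\pmod 4$ is (\cite{CN}, theorem 1.12), with $\ud=(2,2)$ due to Nagy (see \cite{CN}, remark 1.13). The last two rows of the table give a geometric proof of it.

\item The case $\ud=(1)$ is Kawakubo's theorem \cite{Ka}. Claim 1 can also be deduced from that theorem and Proposition \ref{prop:K}. Our direct argument is in the spirit of Brumfiel's computations for complex projective spaces \cite{Br}.

\item The construction in Claim 2 is the geometric form of a twisted circle transfer. Torus transfers were applied to framed Lie groups by Knapp \cite{Kn}, and circle bundles are used in a different way for the spin case in \cite{CN}.
\end{itemize}

\section{Odd torsion in inertia groups}\label{sec:4}

Fix an odd prime $p$. In the next two statements and their proofs, all groups and spectra are localized at $p$. By \cite{KM}, choosing a framing gives an isomorphism $\Theta_{2n}\cong\pi_{2n}\Sph$. We first show that $R$ may then be replaced by the sphere spectrum. The description of $R/\Sph$ used for this is standard; see \cite{Sto}.

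\begin{prop}\label{prop:odd}
At an odd prime, $K_n(\xi)$ is the kernel of the map $\pi_{2n}\Sph\to\pi_{2n}(T\xi)$ induced by the bottom cell.
\end{prop}
\begin{proof}
This kernel is clearly contained in $K_n(\xi)$. For the converse, put $Q=T\xi/\Sph$, $C=R/\Sph$ and $Y=\Omega\BOn$.

The space $Y$ is $(n-1)$-connected, so the evaluation map $\Sigma Y\to\BOn$ is $(2n+1)$-connected. The Thom spectrum of a stable bundle over $\Sigma Y$ is the cofiber of a map $\Sigma^\infty Y\to\Sph$. By the Thom isomorphism we obtain a $(2n+1)$-connected map $\Sigma^\infty\Sigma Y\to C$. The Freudenthal theorem then gives
$$\pi_jC\cong\pi_{j-1}Y\cong\pi_j\BOn\qquad\text{for } j\leq 2n-1.$$
Since $p$ is odd, these groups vanish for odd $j$. The cells of $Q$ have positive even dimensions, so $C_{2n+1}(Q)=0$. It follows that $\pi_{2n+1}Q\to R_{2n+1}(Q)$ is onto.

Let $\Sigma\in K_n(\xi)$. Its class in $\pi_{2n}R$ is the boundary of an element of $R_{2n+1}(Q)$, which we lift to $y\in\pi_{2n+1}Q$. Then $\Sigma$ and $\partial y\in\pi_{2n}\Sph$ have the same image in $\pi_{2n}R$. They are equal by Lemma \ref{lem:inj}, and $\partial y$ maps to zero in $\pi_{2n}(T\xi)$.
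\end{proof}

Put $q=2p-2$. We recall the beginning of the $p$-local stable stems \cite{Ra}. The generator $\alpha_1\in\pi_{q-1}\Sph$ is detected by the Steenrod operation $P^1$. The first nonzero stem of positive even degree is $\pi_{pq-2}\Sph\cong\ZZ/p$. Its generator $\beta_1$ is detected in the Adams spectral sequence by a class $b_0$ of filtration $2$. The subalgebra of the Steenrod algebra generated by $t=P^1$ is $\Lambda=\FF_p[t]/(t^p)$, and $b_0$ restricts to a generator of $\Ext^2_\Lambda(\FF_p,\FF_p)$.

\begin{theo}\label{thm:beta}
Let $n=p^2-p-1$, and let $s$ be the number of degrees in $\ud$ which are divisible by $p$. Then $I(X_n(\ud))_{(p)}$ is $\ZZ/p$ if $s\equiv1\pmod p$, and is trivial otherwise.
\end{theo}
\begin{proof}
We have $2n=pq-2$. By Propositions \ref{prop:K} and \ref{prop:odd}, we must decide whether $\beta_1$ maps to zero in $\pi_{2n}T$, where $T=T\xi_n(\ud)$.

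Let $U$ be the mod $p$ Thom class. The classes $x^jU$ form a basis of $H^*(T;\FF_p)$, and
\begin{equation}\label{eq:P1}
P^1(x^jU)=(\mu+j)\,x^{j+p-1}U,\qquad \mu=\sum_{i=1}^k(d_i^{p-1}-1)-(n+1).
\end{equation}
Since $p$ divides $n+1$, we have $\mu\equiv-s\pmod p$.

Suppose first that $\mu\equiv r\pmod p$ with $0\leq r\leq p-2$. By \eqref{eq:P1}, the classes $U,x^{p-1}U,\ldots,x^{r(p-1)}U$ span a $\Lambda$-submodule isomorphic to $\Lambda/(t^{r+1})$. The other basis elements span a complementary submodule. The minimal resolutions of $\Lambda/(t^{r+1})$ and $\FF_p$ begin
$$\Lambda\xleftarrow{\ t^{r+1}\ }\Lambda\xleftarrow{\ t^{p-r-1}\ }\Lambda\qquad\text{and}\qquad\Lambda\xleftarrow{\ t\ }\Lambda\xleftarrow{\ t^{p-1}\ }\Lambda .$$
The projection $\Lambda/(t^{r+1})\to\FF_p$ lifts to the chain map $(1,t^r,1)$, so it induces an isomorphism on $\Ext^2_\Lambda(-,\FF_p)$. Therefore $b_0$ has nonzero image in the Adams $E_2$-term of $T$. A differential hitting this image would start in filtration $0$ and stem $2n+1$. There are no such classes, because $H^{2n+1}(T;\FF_p)=0$. Hence $\beta_1$ is nonzero in $\pi_{2n}T$.

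Suppose now that $\mu\equiv-1\pmod p$. Put $e=(p-1)q$, let $T'$ be the $e$-skeleton of $T$, and let $Q'=T'/\Sph$. Since $e+q-1=2n+1$, we may regard $\alpha_1$ as a map from $S^{2n+1}$ to the top cell $S^e$ of $Q'$. The obstruction to lifting it to $Q'$ lies in $\pi_{2n}$ of the $(e-2)$-skeleton of $Q'$. This group vanishes, because it is built from stable stems of positive even degree less than $2n$. Choose a lift $y\in\pi_{2n+1}Q'$.

If $\partial y=0$ in $\pi_{2n}\Sph$, then $y$ lifts to a map $S^{2n+1}\to T'$. In the cone of that map, $P^1$ is nonzero on the class $x^{(p-1)^2}U$ of degree $e$, since $P^1$ detects $\alpha_1$. By \eqref{eq:P1},
$$(P^1)^{p-1}U=\mu(\mu-1)\cdots(\mu-p+2)\,x^{(p-1)^2}U\neq0 .$$
So $(P^1)^pU\neq0$ in the cone, which contradicts $(P^1)^p=0$. Therefore $\partial y$ generates $\pi_{2n}\Sph$, and $\beta_1$ maps to zero in $\pi_{2n}T$.
\end{proof}

Since $\Theta_6=\Theta_{12}=0$, the following corollary and Theorem \ref{thm:four} give the inertia groups of all complete intersections of dimension $3\leq n\leq6$.

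\begin{coro}
The subgroup $I(X_5(\ud))$ of $\Theta_{10}\cong\ZZ/2\oplus\ZZ/3$ contains $\ZZ/2$ if and only if the number of even degrees is odd. It contains $\ZZ/3$ if and only if the number of degrees divisible by $3$ is congruent to $1$ modulo $3$.
\end{coro}
\begin{proof}
The second statement is Theorem \ref{thm:beta} with $p=3$. The first follows from the usual argument with the $\alpha$-invariant. The element of order two in $\Theta_{10}\cong\pi_{10}\Sph$ is a multiple of the Hopf element $\eta$, and has nonzero image in $\pi_{10}KO$ \cite{Ad}. Put $\xi=\xi_5(\ud)$. Then $w_2(\xi)=\sum_i(d_i-1)x$, which is nonzero exactly when the number of even degrees is odd.

If $w_2(\xi)\neq0$, the $2$-cell of $T\xi$ is attached by $\eta$, so every multiple of $\eta$ maps to zero in $\pi_*(T\xi)$. If $w_2(\xi)=0$, a spin structure on $\xi$ gives a map $R\wedge T\xi\to M\mathit{Spin}\to KO$ which restricts to the unit on the bottom cell. In this case the element of order two is not in $K_5(\xi)$. Proposition \ref{prop:K} completes the proof.
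\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{On the groups $J(X)$, I and IV}, Topology \textbf{2} (1963), 181--195, and \textbf{5} (1966), 21--71.

\bibitem{At} M. F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. \textbf{11} (1961), 291--310.

\bibitem{Br} G. Brumfiel, \emph{Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. \textbf{46} (1971), 381--407.

\bibitem{CN} D. Crowley and Cs. Nagy, \emph{The smooth classification of $4$-dimensional complete intersections}, arXiv:2003.09216. Statement numbers refer to the arXiv version.

\bibitem{FK} F. Fang and S. Klaus, \emph{Topological classification of $4$-dimensional complete intersections}, Manuscripta Math. \textbf{90} (1996), 139--147.

\bibitem{Gi} V. Giambalvo, \emph{On $\langle 8\rangle$-cobordism}, Illinois J. Math. \textbf{15} (1971), 533--541.

\bibitem{Ka} K. Kawakubo, \emph{Inertia groups of low dimensional complex projective spaces and some free differentiable actions on spheres, I}, Proc. Japan Acad. \textbf{44} (1968), 873--875.

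\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres, I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton University Press, 1977.

\bibitem{Kn} K. Knapp, \emph{Rank and Adams filtration of a Lie group}, Topology \textbf{17} (1978), 41--52.

\bibitem{Ko} A. Kosinski, \emph{On the inertia group of $\pi$-manifolds}, Amer. J. Math. \textbf{89} (1967), 227--248.

\bibitem{Kr} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{Na} Cs. Nagy, \emph{Extended surgery theory for simply-connected $4k$-manifolds}, arXiv preprint, 2024.

\bibitem{Ra} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, second edition, AMS Chelsea, 2004.

\bibitem{Sh} W. Shen, \emph{The smooth classification of complete intersections in low dimensions}, arXiv:2612.04398.

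\bibitem{SC} \emph{The smooth classification of complex complete intersections}, arXiv:2612.25857.

\bibitem{St} B. Steer, \emph{Orbits and the homotopy class of a compactification of a classical map}, Topology \textbf{15} (1976), 383--393.

\bibitem{Sto} S. Stolz, \emph{Hochzusammenh\"angende Mannigfaltigkeiten und ihre R\"ander}, Lecture Notes in Math. 1116, Springer, 1985.

\bibitem{Wa} C. T. C. Wall, \emph{The action of $\Gamma_{2n}$ on $(n-1)$-connected $2n$-manifolds}, Proc. Amer. Math. Soc. \textbf{13} (1962), 943--944.

\bibitem{Wo} R. M. W. Wood, \emph{Framing the exceptional Lie group $G_2$}, Topology \textbf{15} (1976), 303--320.

\end{thebibliography}

\end{document}
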